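\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Ic}[2]{I(#1\rangle #2)}

\begin{document}

\title{Entanglement Distillation with Two-Way Communication:\\ When Is Hashing Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entanglement distillation with two-way classical communication is studied for finite-dimensional states, and it is asked when the hashing rate (the coherent information) is optimal. The main result is a necessary condition that holds in every dimension and involves only the support of the state. It leads to a complete answer whenever the rank of the receiver's marginal does not exceed both the rank of the sender's marginal and the rank of the state: a positive hashing rate is then optimal if and only if the state is one-way maximally correlated. This settles the question for all states with equal local ranks, and so for all two-qubit states. It also shows that, for a distillable state of full rank, no finite preprocessing followed by hashing is optimal, and it identifies the qubit channels whose two-way capacity is given by the coherent or the reverse coherent information. Without the rank assumption, the answer is shown to be different.
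\end{abstract}

\section{Introduction}

In entanglement distillation, Alice and Bob hold many copies of a noisy quantum state~\cite{BDSW}. They act locally and exchange classical messages. Their aim is to extract maximally entangled pairs at the highest possible rate. The basic achievable rate is the coherent information, which the hashing protocol attains with messages in one direction only~\cite{BDSW,DW}. This work asks for which states that rate cannot be improved.

For mixtures of the four Bell states, the answer has been known for two decades: a positive hashing rate is optimal at rank at most two~\cite{Rains} and suboptimal otherwise~\cite{VV}. For general states, it is known that hashing is optimal if the sender is not entangled with the purifying environment~\cite{COF}. We are not aware of any general converse to this statement. The paper makes the following contributions:
\begin{itemize}
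\item A necessary condition for the optimality of hashing is established for arbitrary finite-dimensional states. (Theorem~\ref{thm-nec}.)
\item Under a rank assumption, the states for which hashing is optimal are determined completely. The assumption holds for all states with equal local ranks and for all states of full rank. (Theorem~\ref{thm-class} and Corollary~\ref{cor-square}.)
\item For every distillable state of full rank, the regularized formula for the distillable entanglement is not attained at any finite block length. (Theorem~\ref{thm-finite}.)
\item A semidefinite sufficient condition is given. It produces states for which hashing is optimal although the sender is entangled with the environment, so the rank assumption cannot be dropped. (Theorem~\ref{thm-suff} and Corollary~\ref{cor-example}.)
\item The two-way capacity of a qubit channel strictly exceeds both its coherent and its reverse coherent information, unless the channel is dephasing or entanglement breaking. (Theorem~\ref{thm-channel}.)
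\end{itemize}

Our protocol first transfers part of Alice's system to Bob by state merging~\cite{HOW}, and then lets Bob test which copies to discard. Discarding after an asymptotic step goes back to Vollbrecht and Verstraete~\cite{VV}. Merging followed by a weak test is the method by which Barber and Pirandola~\cite{BPthermal} recently beat the reverse coherent information of the bosonic thermal-loss channel, and that is the work closest to ours. The tests in both papers are tailored to a particular family of states. The new ingredient here is the construction of a successful test for an arbitrary state that violates our condition. The linear algebra in the classification follows the study of low-rank states in~\cite{HSTT,HLVC,CD}.

Several neighboring questions have been addressed elsewhere. Improved protocols for Bell mixtures appear in~\cite{HDD}. Attainment of the Rains upper bound by Bell mixtures is decided in~\cite{BPrains}, and equality of distillable entanglement and entanglement cost is studied in~\cite{DSYW}. The two-way capacity of a channel is reduced to the distillable entanglement of its output states in~\cite{SW}.

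\subsection*{Notation}

All Hilbert spaces are finite-dimensional, and rates are measured in nats. We put $\eta(t)=t\log t$, with $\eta(0)=0$, and $S(X)=-\tr\eta(X)$ for any operator $X\ge0$, normalized or not. Logarithms of operators are taken on the support. The coherent information of a state on $AB$ is
\begin{align}
\Ic{A}{B}=S(B)-S(AB).
\end{align}
Relative entropy is $D(\cdot\|\cdot)$, and $h$ is the binary entropy function. Tensor factors equal to the identity are omitted. An operator is called PPT if it and its partial transpose are positive semidefinite. Inner products are linear in the second argument.

\section{Distillation Problem Statement}\label{sec-problem}

\subsection{Distillable Entanglement}

Alice holds $A$ and Bob holds $B$ of a state $\rho$. A protocol of local operations and classical communication (LOCC) has finitely many rounds and outcomes. Each of its outcomes therefore acts by Kraus operators of the product form $X_i\otimes Y_i$. A rate is {\it achievable} if there are LOCC channels $\Lambda_N$ and integers $M_N$ such that $\liminf_N\frac1N\log M_N$ is at least that rate and
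\begin{align}
\lim_{N\to\infty}\big\|\Lambda_N(\rho^{\otimes N})-\Phi_{M_N}\big\|_1=0,
\end{align}
where $\Phi_M$ is maximally entangled of Schmidt rank $M$. The {\it distillable entanglement} $E_D(\rho)$ is the supremum of the achievable rates. The {\it distillable key} $K_D(\rho)\ge E_D(\rho)$ is the corresponding rate of secret key, against an eavesdropper who holds a purification and hears all messages~\cite{HHHO}.

Suppose that an LOCC protocol applied to $\rho^{\otimes n}$ yields the state $\tau_j$ with probability $p_j$, the outcome $j$ being known to both parties. Repeating the protocol and sorting by outcome gives
\begin{align}
nE_D(\rho)\ge\sum_j p_jE_D(\tau_j). \label{eq-branch}
\end{align}

\subsection{The Support of the State}

Let $L\subseteq A\otimes B$ be the support of $\rho$, and let $\Pi$ be the projector onto $L$. We denote the ranks of $\rho$, $\rho_A$ and $\rho_B$ by $r$, $r_A$ and $r_B$. We fix a purification $\psi$ on $ABE$, and write $\rho_{AE}$ for its marginal on Alice and the environment.

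For $x\in A$, define the linear map
\begin{align}
T_x:L\to B,\qquad T_xv=(\bra{x}\otimes 1_B)\,v .
\end{align}
We say that $\rho$ satisfies the {\it kernel condition} if, for all $x,y\in A$ and all $v,v'\in L$,
\begin{align}
T_xv=0\quad\Longrightarrow\quad\langle T_xv',T_yv\rangle=0. \label{eq-kernel}
\end{align}
In words, if Alice's outcome $x$ is impossible for a vector $v\in L$, then Bob's part of $v$ is orthogonal to everything he can receive along with that outcome.

\subsection{One-Way Maximally Correlated States}

Following~\cite{COF}, we call $\rho$ {\it one-way maximally correlated} from $A$ to $B$ if
\begin{align}
L\subseteq\spn\{a_1\otimes f_1,\ldots,a_m\otimes f_m\} \label{eq-mc}
\end{align}
for some orthonormal vectors $f_j\in B$ and some unit vectors $a_j\in A$. The $a_j$ need not be orthogonal. Equivalently, there are vectors $e_j\in E$ such that
\begin{align}
\psi=\sum_{j=1}^m a_j\otimes f_j\otimes e_j. \label{eq-mc-pure}
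\end{align}

\section{The Hashing Bound and Its Extensions}\label{sec-known}

The hashing bound of Devetak and Winter~\cite{DW} states that every state satisfies
\begin{align}
E_D(\rho)\ge\Ic{A}{B}. \label{eq-hash}
\end{align}
Exchanging the parties gives the reverse bound $E_D(\rho)\ge\Ic{B}{A}$. Both can be combined with the preprocessing in~\eqref{eq-branch}. This is exhaustive in the sense that~\cite{HHH00,DW}
\begin{align}
E_D(\rho)=\sup_{n}\ \sup_{\Lambda\in\mathrm{LOCC}}\ \frac1n\,\Ic{A'}{B'}_{\Lambda(\rho^{\otimes n})}, \label{eq-reg}
\end{align}
where $A'$ and $B'$ are the outputs of $\Lambda$.

A second extension comes from state merging~\cite{HOW}. Let $\phi$ be a pure state on $CBG$ with $\Ic{C}{B}>0$, where Alice holds $C$ and Bob holds $B$. At every rate below $\Ic{C}{B}$, there are LOCC protocols on $C^NB^N$ that produce maximal entanglement and, in addition, the state $\phi^{\otimes N}$ with $C^N$ now held by Bob. The joint error in trace distance tends to zero, and $G^N$ is not touched. If Alice holds a subsystem $A'$ of $G$, the parties can go on to distill from the state that remains. Hence
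\begin{align}
E_D(A'C:B)\ge\Ic{C}{B}+E_D(A':CB)\qquad\text{whenever }\Ic{C}{B}>0. \label{eq-merge}
\end{align}

In the opposite direction, for every $n$ and every state $\sigma$ on $A^nB^n$,
\begin{align}
nE_D(\rho)&\le D(\rho^{\otimes n}\|\sigma)\qquad\text{if $\sigma$ is PPT}, \label{eq-rains}\\
nK_D(\rho)&\le D(\rho^{\otimes n}\|\sigma)\qquad\text{if $\sigma$ is separable}, \label{eq-key}
\end{align}
see~\cite{Rains} and~\cite{HHHO}, respectively. Cornelio, de Oliveira and Fanchini~\cite{COF} showed that $E_D(\rho)=K_D(\rho)=\Ic{A}{B}$ if $\rho_{AE}$ is separable, which is the case for the states in~\eqref{eq-mc-pure}.

\section{Main Results}\label{sec-main}

\subsection{General Necessary Condition}

The following theorem applies in every dimension.

\begin{thm}\label{thm-nec}
Let $\rho$ be a state with $\Ic{A}{B}>0$. If $\rho$ violates the kernel condition~\eqref{eq-kernel}, then
\begin{align}
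E_D(\rho)>\Ic{A}{B}.
\end{align}
\end{thm}

We prove this in Appendix~\ref{app-nec}. The protocol uses three messages. Alice keeps one qubit from each block of copies and merges the rest to Bob. Bob tests weakly for an eigenvector of the block and reports the result. The blocks in which the test did not fire are hashed.

The difficulty is that the vector $v$ in a violation of~\eqref{eq-kernel} need not be an eigenvector of $\rho$. We therefore test for the completely antisymmetric vector in $L^{\otimes r}$. It inherits the violation, and it is an eigenvector of $\rho^{\otimes r}$ whatever the spectrum of $\rho$ may be.

\begin{remark}
The proof is constructive, but the gain it certifies is small and has not been optimized. The theorem decides that the hashing bound is strict. It does not determine $E_D(\rho)$.
\end{remark}

\subsection{Complete Answer Under a Rank Assumption}

When Bob's local rank is not too large, the necessary condition is also sufficient.

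\begin{thm}\label{thm-class}
Let $\rho$ be a state with $\Ic{A}{B}>0$ and
\begin{align}
r_B\le\max\{r_A,r\}. \label{eq-rank}
\end{align}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $E_D(\rho)=\Ic{A}{B}$;
\item[(ii)] $K_D(\rho)=\Ic{A}{B}$;
\item[(iii)] $\rho$ satisfies the kernel condition;
\item[(iv)] $\rho_{AE}$ is separable;
\item[(v)] $\rho$ is one-way maximally correlated from $A$ to $B$.
\end{enumerate}
If the inequality in~\eqref{eq-rank} is strict, none of them holds.
\end{thm}

The proof can be found in Appendix~\ref{app-class}. In particular, a positive hashing rate is suboptimal as soon as the state has larger rank than Bob's marginal. For equal local ranks, the theorem applies in both directions.

\begin{cor}\label{cor-square}
Let $r_A=r_B$ and $E_D(\rho)>0$. Then
\begin{align}
E_D(\rho)=\max\{\Ic{A}{B},\Ic{B}{A}\}
\end{align}
if and only if $\rho$ is one-way maximally correlated from $A$ to $B$ or from $B$ to $A$.
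\end{cor}

This follows from Theorem~\ref{thm-class} and the result of~\cite{COF} quoted above. Every entangled two-qubit state has $E_D(\rho)>0$~\cite{HHH97}. For such a state, hashing is therefore optimal exactly when, up to local unitaries and an exchange of the parties, the support lies in $\spn\{a_0\otimes\ket0,\ a_1\otimes\ket1\}$ for some $a_0,a_1$. For Bell mixtures, this is the criterion of~\cite{VV}.

\begin{remark}
For degradable states, $\Ic{A}{B}$ is the optimal rate with messages from Alice to Bob only~\cite{LDS}. For those that satisfy its hypotheses, Theorem~\ref{thm-class} decides whether messages from Bob are of any use.
\end{remark}

\subsection{Hashing After Finite Preprocessing}

Many distillation protocols apply a fixed procedure, such as some rounds of recurrence, to a block of copies and then hash the result. By~\eqref{eq-reg}, such protocols come arbitrarily close to $E_D(\rho)$. We show that for states of full rank they never reach it.

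\begin{thm}\label{thm-finite}
Let $\rho$ have full rank on $A\otimes B$, with $E_D(\rho)>0$. Let any LOCC protocol on $\rho^{\otimes n}$ yield the states $\tau_j$ on $A'B'$ with probabilities $p_j$. Then
\begin{align}
\frac1n\sum_jp_j\max\big\{0,\ \Ic{A'}{B'}_{\tau_j},\ \Ic{B'}{A'}_{\tau_j}\big\}<E_D(\rho).
\end{align}
In particular, the supremum in~\eqref{eq-reg} is not attained.
\end{thm}

The proof is in Appendix~\ref{app-finite}. Dong, Song, Ye and Wang~\cite[Thm.~3]{DSYW} recently constructed a state of rank $27$ on $\mathbb C^{11}\otimes\mathbb C^{34}$ for which no finite block suffices, even with a pure catalyst. Theorem~\ref{thm-finite} does not treat catalysts. It shows, however, that non-attainment occurs for almost every distillable state, including every entangled two-qubit state of rank four.

\subsection{Beyond the Rank Assumption}

It is natural to ask whether (i) and (iv) in Theorem~\ref{thm-class} are equivalent for all states. They are not, as a consequence of the following sufficient condition. Like the kernel condition, it depends only on the support.

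\begin{thm}\label{thm-suff}
Suppose that there is a PPT operator $W$ on $A\otimes B$ with
\begin{align}
W\ge\Pi\qquad\text{and}\qquad\tr_AW\le1_B. \label{eq-W}
\end{align}
Then $E_D(\rho)=\Ic{A}{B}$. If $W$ can be chosen separable, then also $K_D(\rho)=\Ic{A}{B}$.
\end{thm}

\begin{cor}\label{cor-example}
There is a state of rank three on $\mathbb C^3\otimes\mathbb C^9$ for which $E_D(\rho)=\Ic{A}{B}>0$ although $\rho_{AE}$ is entangled.
\end{cor}

Both statements are proved in Appendix~\ref{app-suff}. For $r_B>\max\{r_A,r\}$, Theorems~\ref{thm-nec} and~\ref{thm-suff} thus give a necessary and a sufficient condition. We do not have an exact criterion in that range.

\section{Two-Way Assisted Quantum Communication}\label{sec-channel}

\subsection{Problem Statement}

Let $\mathcal N$ be a memoryless channel from Alice to Bob. Its two-way capacity $Q_{\leftrightarrow}(\mathcal N)$ is the largest rate of maximal entanglement that they can generate per channel use, with LOCC permitted throughout. For an input state $\theta$, let $\rho^\theta$ be the state on $AB$ obtained when Alice sends one share of a purification of $\theta$ and keeps the other share $A$. Clearly $Q_\leftrightarrow(\mathcal N)\ge E_D(\rho^\theta)$. The two standard lower bounds are the coherent information and the reverse coherent information~\cite{RCI},
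\begin{align}
I_c(\mathcal N)=\max_\theta\Ic{A}{B}_{\rho^\theta},\qquad I_r(\mathcal N)=\max_\theta\Ic{B}{A}_{\rho^\theta}.
\end{align}
We call $\mathcal N$ {\it dephasing} if there are an orthonormal input basis $u_j$ and orthonormal output vectors $f_j$ such that each $\mathcal N(\ket{u_j}\bra{u_l})$ is a multiple of $\ket{f_j}\bra{f_l}$. Unitary channels are included.

\subsection{Main Result}

For the qubit dephasing channel, $Q_\leftrightarrow=I_c$~\cite{PLOB}. For entanglement-breaking channels, $Q_\leftrightarrow=0$. Among qubit channels, there are no further cases of equality.

\begin{thm}\label{thm-channel}
\begin{enumerate}
\item[(a)] Let the output dimension of $\mathcal N$ be at most its input dimension, and let $I_c(\mathcal N)>0$ be attained at an input of full rank. Then $Q_\leftrightarrow(\mathcal N)>I_c(\mathcal N)$ unless $\mathcal N$ is dephasing.
\item[(b)] A qubit-to-qubit channel satisfies
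\begin{align}
Q_\leftrightarrow(\mathcal N)=\max\{I_c(\mathcal N),I_r(\mathcal N)\}
\end{align}
if and only if it is dephasing or entanglement breaking.
\end{enumerate}
\end{thm}

Appendix~\ref{app-channel} contains the proof. For degradable channels, $I_c$ is the unassisted quantum capacity~\cite{DS}. Under the hypotheses of part (a), two-way communication therefore strictly increases the capacity of every degradable channel that is not dephasing.

\appendices

\section{Proof of Theorem~\ref{thm-nec}}\label{app-nec}

Throughout, $R=\rho^{\otimes n}$. A {\it pair} $(b,O)$ on $n$ copies consists of a unit eigenvector $b$ of $R$ with eigenvalue $\lambda>0$ and an operator $O$ on $A^n$, such that $w=O^\dagger b$ satisfies $\Pi^{\otimes n}w\ne0$. To a pair we associate the numbers
\begin{align}
Z=\bra wR\ket w>0,\qquad\mu=\frac{\bra w\eta(R)\ket w}{Z}-\log\lambda. \label{eq-mu}
\end{align}
Thus $\mu$ is the mean of $\log(\lambda'/\lambda)$ over the positive eigenvalues $\lambda'$ of $R$, where $\lambda'$ is weighted by $\lambda'$ times the squared norm of the corresponding component of $w$. Under tensor products of pairs, $Z$ is multiplicative and $\mu$ is additive.

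The theorem follows by combining three lemmas. Lemma~\ref{lem-wedge} supplies a pair with $Ob=0$, Lemma~\ref{lem-shift} arranges $\mu<1$, and Lemma~\ref{lem-test} turns the result into a protocol.

\subsection{The Protocol}

The first-order analysis of a weak test in the next proof parallels~\cite[Sec.~IV]{BPthermal}.

\begin{lemma}\label{lem-test}
Let $\Ic{A}{B}>0$. If there is a pair with $Ob=0$ and $\mu<1$, then $E_D(\rho)>\Ic{A}{B}$.
\end{lemma}

\begin{proof}
For $0<t\le\|O\|^{-2}$, put $J=(1-tO^\dagger O)^{1/2}$. Alice applies to $A^n$ the isometry
\begin{align}
V=J\otimes\ket0+\sqrt t\,O\otimes\ket1,
\end{align}
whose outputs are a system $C\cong A^n$ and a qubit $A'$. Let $\phi=V\psi^{\otimes n}$, and let
\begin{align}
\mathcal T(X)=JXJ+t\,OXO^\dagger .
\end{align}
The marginal of $\phi$ on $CB^n$ is $\sigma=\mathcal T(R)$. Denote its marginal on $A'E^n$ by $\omega$, and that on $E^n$ by $\omega_E$. We have
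\begin{align}
\Ic{C}{B^n}=nS(B)-S(\sigma),\qquad\Ic{A'}{CB^n}=S(\sigma)-S(R), \label{eq-chain}
\end{align}
and these two terms add up to $n\Ic{A}{B}$. As $t\to0$, the first term tends to $n\Ic{A}{B}>0$. Fix $t$ so small that it is positive. By~\eqref{eq-merge},
\begin{align}
nE_D(\rho)\ge\Ic{C}{B^n}+E_D(A':CB^n)_\phi. \label{eq-aftermerge}
\end{align}

Bob now holds $CB^n$. For $0\le\epsilon<1$, he performs the measurement with Kraus operators $(1-\epsilon\proj b)^{1/2}$ and $\sqrt\epsilon\,\proj b$, and the block is kept upon the first outcome. The global state is then still pure. Its unnormalized marginal on $A'E^n$ is
\begin{align}
\omega_\epsilon=\omega-\epsilon\proj\xi,\qquad\xi=(\bra b\otimes1)\phi .
\end{align}
By purity, the probability of this outcome times the resulting coherent information equals
\begin{align}
g(\epsilon)=S(\omega_\epsilon)-S(\tr_{A'}\omega_\epsilon).
\end{align}
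Here the normalization terms cancel because the two operators have the same trace. By~\eqref{eq-branch} and~\eqref{eq-hash}, $E_D(A':CB^n)_\phi\ge g(\epsilon)$. Since $g(0)=\Ic{A'}{CB^n}$, Equations~\eqref{eq-chain} and~\eqref{eq-aftermerge} give
\begin{align}
nE_D(\rho)\ge n\Ic{A}{B}+g(\epsilon)-g(0).
\end{align}
It remains to show that $g'(0)>0$.

Because $(1-\epsilon)\omega\le\omega_\epsilon\le\omega$, the supports do not depend on $\epsilon$. Hence $g$ is differentiable at zero, with
\begin{align}
g'(0)=\bra\xi\log\omega\ket\xi-\bra\xi\log\omega_E\ket\xi .
\end{align}
The Schmidt decompositions of $\phi$ and of $\psi^{\otimes n}$ give $(\log\omega)\phi=(\log\sigma)\phi$ and $(\log\omega_E)\phi=V(\log R)\psi^{\otimes n}$. Taking the inner product of each identity with $\proj b\,\phi$, we find
\begin{align}
g'(0)=\bra b\eta(\sigma)\ket b-\bra b\mathcal T(\eta(R))\ket b . \label{eq-deriv}
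\end{align}
Now $Ob=0$ implies $Jb=b$, and therefore
\begin{align}
\bra b\sigma\ket b=\lambda+tZ,\qquad\bra b\mathcal T(\eta(R))\ket b=\eta(\lambda)+tZ(\mu+\log\lambda).
\end{align}
Since $\eta$ is convex, Jensen's inequality and the tangent line at $\lambda$ give
\begin{align}
\bra b\eta(\sigma)\ket b\ge\eta(\lambda+tZ)\ge\eta(\lambda)+tZ(1+\log\lambda).
\end{align}
Substituting into~\eqref{eq-deriv} yields $g'(0)\ge tZ(1-\mu)>0$.
\end{proof}

\subsection{The Antisymmetric Eigenvector}

\begin{lemma}\label{lem-wedge}
If $\rho$ violates the kernel condition, then there is a pair on $r$ copies with $Ob=0$.
\end{lemma}

\begin{proof}
Choose $x,y,v,v'$ with $T_xv=0$ and $\langle T_xv',T_yv\rangle\ne0$. Then the rank $k$ of $T_x$ satisfies $1\le k\le r-1$. Let $b_1,\ldots,b_r$ be an orthonormal basis of $L$ with $\rho b_i=\lambda_ib_i$, and set
\begin{align}
b&=\frac1{\sqrt{r!}}\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,b_{\pi(1)}\otimes\cdots\otimes b_{\pi(r)},\\
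O&=(\proj x)^{\otimes k}\otimes\ket y\bra x\otimes1^{\otimes(r-k-1)} .
\end{align}
The vector $b$ is a unit eigenvector of $\rho^{\otimes r}$ with eigenvalue $\lambda_1\cdots\lambda_r>0$.

Apply $T_x$ to each of the first $k+1$ copies in $b$. The result is antisymmetric in these $k+1$ factors, each of which lies in the $k$-dimensional space $\ran T_x$. It therefore vanishes, and so $Ob=0$.

It remains to show that $\Pi^{\otimes r}O^\dagger b\ne0$. On $L$, we have $\Pi(\ket y\bra x\otimes1_B)=T_y^\dagger T_x$. Hence, for $u_1,\ldots,u_r\in L$,
\begin{align}
\langle u_1\otimes\cdots\otimes u_r,\,O^\dagger b\rangle=\langle z_1\otimes\cdots\otimes z_r,\,b\rangle=\frac{\det\big[\langle z_i,b_j\rangle\big]}{\sqrt{r!}}, \label{eq-det}
\end{align}
where
\begin{align}
z_i=T_x^\dagger T_xu_i\quad(i\le k),\qquad z_{k+1}=T_y^\dagger T_xu_{k+1},\qquad z_i=u_i\quad(i>k+1).
\end{align}
Choose $u_1,\ldots,u_k$ so that $z_1,\ldots,z_k$ form a basis of the orthogonal complement of $\ker T_x$ in $L$. Choose $u_{k+1}=v'$. Then $\langle z_{k+1},v\rangle=\langle T_xv',T_yv\rangle\ne0$ with $v\in\ker T_x$, so $z_{k+1}$ is not in the span of $z_1,\ldots,z_k$. Choose the remaining $u_i$ to complete $z_1,\ldots,z_{k+1}$ to a basis of $L$. The determinant in~\eqref{eq-det} is then nonzero.
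\end{proof}

\subsection{Lowering the Mean}

\begin{lemma}\label{lem-shift}
If there is a pair with $Ob=0$, then there is one with $Ob=0$ and $\mu<1$.
\end{lemma}

\begin{proof}
Let $\Pi_\alpha$ be the spectral projectors of $\rho$ for its positive eigenvalues $\alpha$. Call two distinct positive eigenvalues $\alpha,\alpha'$ {\it coupled} if $\Pi_\alpha X\Pi_{\alpha'}\ne0$ for some operator $X$ on $A$. Taking adjoints shows that this relation is symmetric.

Suppose first that no two eigenvalues are coupled. Then $\Pi X\Pi$ commutes with $\rho$ for every $X$ on $A$. Since $O^\dagger$ is a sum of tensor products, $\Pi^{\otimes n}O^\dagger\Pi^{\otimes n}$ commutes with $R$. Thus $\Pi^{\otimes n}w$ has the same eigenvalue as $b$, and the given pair has $\mu=0$.

Otherwise, let $\alpha$ be the largest eigenvalue that is coupled to another one. By symmetry, all eigenvalues coupled to $\alpha$ are smaller than $\alpha$. Choose a unit vector $c\in\ran\Pi_\alpha$ and an operator $X$ on $A$ such that $\Pi_{\alpha'}X^\dagger c\ne0$ for some positive $\alpha'<\alpha$. The vector $X^\dagger c$ has no component on eigenvalues above $\alpha$. Therefore $(c,X)$ is a pair whose mean~\eqref{eq-mu} is some $\mu_0<0$. The pair $(b\otimes c^{\otimes m},\,O\otimes X^{\otimes m})$ has mean $\mu+m\mu_0$, which is less than $1$ for large $m$. Its operator annihilates its vector because $Ob=0$.
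\end{proof}

\section{Remaining Proofs for Section~\ref{sec-main}}

\subsection{Proof of Theorem~\ref{thm-class}}\label{app-class}

Restrict $A$, $B$ and $E$ to the supports of the marginals of $\psi$, so that their dimensions are $r_A$, $r_B$ and $r$. This does not affect the kernel condition. With complex conjugation taken in fixed bases, define the bilinear map
\begin{align}
\beta(x,p)=(\bra{\bar x}\otimes1_B\otimes\bra{\bar p})\,\psi\in B,\qquad x\in A,\ p\in E .
\end{align}
The map $p\mapsto\bra{\bar p}\psi$ is a bijection from $E$ onto $L$. The kernel condition therefore reads
\begin{align}
\beta(x,p)=0\quad\Longrightarrow\quad\langle\beta(x,p'),\beta(y,p)\rangle=0\quad\text{for all }y\in A,\ p'\in E. \label{eq-kernel2}
\end{align}
This statement is symmetric in $A$ and $E$.

\begin{lemma}\label{lem-structure}
If~\eqref{eq-kernel2} and~\eqref{eq-rank} hold, then equality holds in~\eqref{eq-rank}, and $\psi$ has the form~\eqref{eq-mc-pure}.
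\end{lemma}

\begin{proof}
The hypotheses and the conclusion are symmetric in $A$ and $E$, so we may assume $\dim E=\max\{r_A,r\}\ge\dim B$. Write $\beta_x=\beta(x,\cdot):E\to B$, and choose $x_0$ for which $\beta_{x_0}$ has maximal rank $s$.

We first show that $\beta_{x_0}$ is injective. Let $\beta_{x_0}p=0$, let $y\in A$, and let $\beta_{x_0}p_1,\ldots,\beta_{x_0}p_s$ be a basis of $\ran\beta_{x_0}$. For $\epsilon\ne0$, the range of $\beta_{x_0+\epsilon y}$ contains $\beta_yp$ and the vectors $\beta_{x_0+\epsilon y}p_i$. If $\beta_yp\notin\ran\beta_{x_0}$, these $s+1$ vectors are independent for small $\epsilon$, contrary to maximality. So $\beta_yp\in\ran\beta_{x_0}$. By~\eqref{eq-kernel2}, $\beta_yp$ is also orthogonal to this range, and hence it is zero. As $y$ was arbitrary and $E$ is the support of its marginal, $p=0$. It follows that $\dim E=\dim B$ and that $\beta_{x_0}$ is invertible.

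Put $N_y=\beta_y\beta_{x_0}^{-1}$, an operator on $B$ that is linear in $y$. Suppose that $N_yz=\nu z$. Then $\beta(x,p)=0$ for $x=y-\nu x_0$ and $p=\beta_{x_0}^{-1}z$. By~\eqref{eq-kernel2}, the vector $z=\beta(x_0,p)$ is orthogonal to $\ran\beta_x=\ran(N_y-\nu)$. That is, $N_y^\dagger z=\bar\nu z$. The orthogonal complement of any eigenvector of $N_y$ is thus invariant under $N_y$ and $N_y^\dagger$, and induction on the dimension shows that $N_y$ is normal.

Normality of $N_y+\zeta N_{y'}$ for all $\zeta\in\mathbb C$ gives $[N_y,N_{y'}^\dagger]=0$. Since $N_{y'}$ is a polynomial in its adjoint, the operators $N_y$ commute. They have a common orthonormal eigenbasis $f_j$, with eigenvalues $\ell_j(y)$ that are linear in $y$. Consequently,
\begin{align}
\beta(y,p)=\sum_j\ell_j(y)\,\langle f_j,\beta_{x_0}p\rangle\,f_j,
\end{align}
which is~\eqref{eq-mc-pure}.
\end{proof}

We can now prove the theorem. Theorem~\ref{thm-nec} gives (i)$\Rightarrow$(iii). Lemma~\ref{lem-structure} gives (iii)$\Rightarrow$(v), as well as the last assertion. Under (v), the separable projector $W=\sum_j\proj{a_j}\otimes\proj{f_j}$ satisfies~\eqref{eq-W}, so that (ii) holds by Theorem~\ref{thm-suff}. The chain $\Ic{A}{B}\le E_D\le K_D$ gives (ii)$\Rightarrow$(i).

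Tracing out $B$ in~\eqref{eq-mc-pure} gives (v)$\Rightarrow$(iv). Finally, assume (iv), say $\rho_{AE}=\sum_i\proj{a_i}\otimes\proj{e_i}$. Then
\begin{align}
\langle\beta(x,p'),\beta(y,p)\rangle=\sum_i\overline{\langle\bar x,a_i\rangle\langle\bar p',e_i\rangle}\,\langle\bar y,a_i\rangle\langle\bar p,e_i\rangle .
\end{align}
If $\beta(x,p)=0$, the choice $y=x$, $p'=p$ shows that $\langle\bar x,a_i\rangle\langle\bar p,e_i\rangle=0$ for each $i$. Every term of the sum then vanishes for all $y$ and $p'$, which is (iii). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm-finite}}\label{app-finite}

If every maximum in the sum is zero, the claim follows from $E_D(\rho)>0$. Otherwise, by symmetry, we may assume that some output $\tau=\tau_j$ with $p_j>0$ has $\Ic{A'}{B'}_\tau>0$. In view of~\eqref{eq-branch} and~\eqref{eq-hash}, it suffices to prove that $E_D(\tau)>\Ic{A'}{B'}_\tau$.

The state $\tau$ is proportional to a sum of nonzero terms $(X_i\otimes Y_i)\rho^{\otimes n}(X_i\otimes Y_i)^\dagger$. Since $\rho^{\otimes n}$ is invertible, the support of $\tau$ contains $\ran X_i\otimes\ran Y_i$ for every $i$. If all the $X_i$ had rank one, $\tau$ would be separable and its coherent information would not be positive. So for some $i$ there are orthonormal vectors $x,y\in\ran X_i$ and a unit vector $z\in\ran Y_i$. The vectors $v=y\otimes z$ and $v'=x\otimes z$ lie in the support of $\tau$, with $T_xv=0$ and $\langle T_xv',T_yv\rangle=1$. Thus $\tau$ violates the kernel condition, and Theorem~\ref{thm-nec} applies. \hfill$\square$

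\subsection{Proofs of Theorem~\ref{thm-suff} and Corollary~\ref{cor-example}}\label{app-suff}

\begin{proof}[Proof of Theorem~\ref{thm-suff}]
Compressing $B$ to the support of $\rho_B$ preserves the hypotheses, so let $\rho_B$ be invertible. Let $P_1,\ldots,P_\nu$ be the spectral projectors of $\rho_B^{\otimes n}$, where $\nu\le(n+1)^{r_B}$. For $\epsilon>0$, put
\begin{align}
G=\sum_{i=1}^\nu P_iW^{\otimes n}P_i+\epsilon1,\qquad\sigma=\rho_B^{\otimes n}\,G .
\end{align}
The two factors of $\sigma$ commute. Moreover, $\sigma$ is a positive combination of the operators $P_iW^{\otimes n}P_i$ and $1\otimes\rho_B^{\otimes n}$. It is therefore PPT, and it is separable if $W$ is. By~\eqref{eq-W}, $\tr\sigma\le1+\epsilon(\dim A)^n$.

The pinching inequality~\cite{Hayashi} states that $\sum_iP_iXP_i\ge X/\nu$ for $X\ge0$. Hence $G\ge\Pi^{\otimes n}/\nu+\epsilon1$, and operator monotonicity of the logarithm gives $\tr\rho^{\otimes n}\log G\ge-\log\nu$. It follows that
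\begin{align}
D\Big(\rho^{\otimes n}\Big\|\frac{\sigma}{\tr\sigma}\Big)&=-nS(\rho)+nS(\rho_B)-\tr\rho^{\otimes n}\log G+\log\tr\sigma\nonumber\\
&\le n\Ic{A}{B}+r_B\log(n+1)+\log\big(1+\epsilon(\dim A)^n\big).
\end{align}
Insert this into~\eqref{eq-rains} or~\eqref{eq-key}, and let $\epsilon\to0$ and then $n\to\infty$. The matching lower bound is~\eqref{eq-hash}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-example}]
Let $A,B_1,B_2,E$ be copies of $\mathbb C^3$, let $B=B_1B_2$, and let $F$ swap $A$ and $B_1$. Let $\mathcal C$ be the set of marginals $\tau=\tr_A\Omega$ of states $\Omega$ on $AB_1B_2$ that satisfy $F\Omega=\Omega$ and are PPT across $A:B$. This is a relaxation of separability of the type introduced in~\cite{DPS}. The set $\mathcal C$ is convex, contains all separable states, and consists of PPT states. It is also a linear image of the solution set of a linear matrix inequality. Fawzi~\cite{Fawzi} proved that the set of separable states on $\mathbb C^3\otimes\mathbb C^3$ is not such an image. Hence $\mathcal C$ contains an entangled state.

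Mixing this state with a small amount of the maximally mixed state gives an invertible entangled $\tau\in\mathcal C$. Regard $\tau$ as a state on $AE$. Conditional entropy is concave, and it is nonnegative on PPT states, so $S(AE)_\tau-S(E)_\tau>0$.

Let $\Gamma=\sum_{i,j}\ket i_A\ket j_E\ket i_{B_1}\ket j_{B_2}$, and let $\psi=(\tau^T)^{1/2}\,\Gamma$, with the transpose $\tau^T$ acting on $B$. The marginal of $\psi$ on $AE$ is $\tau$. Its marginal $\rho$ on $AB$ has rank three and satisfies $\Ic{A}{B}>0$. With $\Omega$ an extension of $\tau$ as above, define
\begin{align}
W=(\tau^T)^{-1/2}\,\Omega^{T_B}\,(\tau^T)^{-1/2},
\end{align}
where $T_B$ is the partial transpose on $B$. Then $W$ is PPT and $\tr_AW=1_B$. Since $(\tr_E\proj\Gamma)^{T_B}=F$, we also have
\begin{align}
\tr\rho W=\bra\Gamma\Omega^{T_B}\ket\Gamma=\tr\Omega F=1 .
\end{align}
Every PPT operator obeys the reduction criterion $W\le1_A\otimes\tr_AW$~\cite{HH99}, so that $0\le W\le1$. Together with $\tr\rho W=1$, this forces $W$ to act as the identity on $L$. Hence $W\ge\Pi$, and Theorem~\ref{thm-suff} applies.
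\end{proof}

\section{Proof of Theorem~\ref{thm-channel}}\label{app-channel}

Let $U$ be a Stinespring isometry of $\mathcal N$, with outputs $BE$. The purification $\psi$ of $\rho^\theta$ has marginal $U\theta U^\dagger$ on $BE$.

For part (a), suppose that $Q_\leftrightarrow=I_c$, and let $\theta$ be a maximizer of full rank. Then $E_D(\rho^\theta)=\Ic{A}{B}>0$ and $r_A\ge r_B$. By Theorem~\ref{thm-class}, $\psi$ has the form~\eqref{eq-mc-pure}, with $r_B$ nonzero terms. The range of $U$ has dimension $r_A$ and lies in the span of the $r_B$ orthogonal vectors $f_j\otimes e_j$. It therefore equals this span. After normalizing the $e_j$, there is an orthonormal input basis with $Uu_j=f_j\otimes e_j$, and so $\mathcal N$ is dephasing.

For part (b), sufficiency was recalled in Section~\ref{sec-channel}. Conversely, suppose that $Q_\leftrightarrow=\max\{I_c,I_r\}$. If this value is zero, the Choi state is not distillable. It is then separable~\cite{HHH97}, and $\mathcal N$ is entanglement breaking. If the value is positive, a maximizing input $\theta$ gives an entangled state $\rho^\theta$, so that $r_A=r_B=2$. The case $Q_\leftrightarrow=I_c$ is covered by part (a).

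There remains the case $Q_\leftrightarrow=I_r>0$. By Theorem~\ref{thm-class} with the parties exchanged, $\rho^\theta$ is one-way maximally correlated from $B$ to $A$. Tracing out $A$ shows that $\theta$ is a mixture of two linearly independent pure inputs $w_\pm$ with
\begin{align}
Uw_\pm=b_\pm\otimes e_\pm
\end{align}
for unit vectors $b_\pm$ and $e_\pm$. Adjust the phases so that $s_B=\langle b_+,b_-\rangle$ and $s_E=\langle e_+,e_-\rangle$ are nonnegative. We have $s_B<1$ because $r_B=2$, and $s_E>0$ because $\rho^\theta$ is entangled. If $s_B=0$ or $s_E=1$, the channel is dephasing. We show that $0<s_B<1$ and $0<s_E<1$ cannot both hold.

Suppose they do, and put $s=s_Bs_E=\langle w_+,w_-\rangle$. The reflections that exchange the two signs on the input, on $B$ and on $E$ intertwine $U$. The reverse coherent information equals $S(BE)-S(E)$, which is concave in the input. Consequently, the equal mixture of $w_+$ and $w_-$ is also a maximizer.

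Let $u_0$ and $u_1$ be the normalized vectors $w_++w_-$ and $w_+-w_-$, and consider the inputs $\theta_q=(1-q)\proj{u_0}+q\proj{u_1}$. The equal mixture corresponds to $q=(1-s)/2$. The environment's state is diagonal in the basis $e_+\pm e_-$. For the inputs $u_0$ and $u_1$, its weights on $e_+-e_-$ are
\begin{align}
\pi_0=\frac{(1-s_B)(1-s_E)}{2(1+s)},\qquad\pi_1=\frac{(1+s_B)(1-s_E)}{2(1-s)},\qquad\text{so that}\qquad\pi_1-\pi_0=\frac{s_B(1-s_E^2)}{1-s^2}.
\end{align}
The reverse coherent information of $\theta_q$ is $h(q)-h\big((1-q)\pi_0+q\pi_1\big)$. At $q=(1-s)/2$, the argument of the second term is $(1-s_E)/2$, and the derivative with respect to $q$ equals
\begin{align}
2\artanh s-2(\pi_1-\pi_0)\artanh s_E=\frac{2}{1-s^2}\big(\varphi(s_Bs_E)-s_B\,\varphi(s_E)\big),
\end{align}
where $\varphi(t)=(1-t^2)\artanh t$. We have $\varphi(0)=0$, and $\varphi'(t)=1-2t\artanh t$ is strictly decreasing on $[0,1)$. Thus $\varphi$ is strictly concave, and the derivative above is strictly positive. This contradicts the maximality of the equal mixture. \hfill$\square$

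\end{document}
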